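\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\En}{\mathcal{E}}
\newcommand{\he}{\hat\epsilon}

\begin{document}

\title{State selection in the noisy stabilized Kuramoto Sivashinsky equation between rigid walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $1D$ stabilized Kuramoto Sivashinsky equation with additive white noise between rigid walls, near onset and in systems long enough to hold arbitrarily many cellular states. We prove that weak noise selects one of these states. Its wavenumber is $q_c-\frac{11\sqrt2}{6}(\alpha_c-\alpha)$ to within the spacing of the allowed values. The activation barriers of all the states are obtained in closed form. The selected wavenumber is not a bulk property, since a weak drift confined to the wall layers shifts it throughout the system.
\end{abstract}

\maketitle

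\section{Introduction}

This paper asks whether weak noise picks one wavenumber out of the band of stable patterns of a driven system \cite{CH} and, if so, which one. When the dynamics has a potential, noise takes the system to its absolute minimum \cite{vinals}. Directional solidification and many other pattern forming systems have no potential. Noise has been argued to select a state in these too \cite{kerszberg,kurtze}, with the quasipotential of Freidlin and Wentzell \cite{FW} in place of the free energy, but this can seldom be calculated.

The standard test case is the stabilized Kuramoto Sivashinsky (SKS) equation \cite{misbah},
\begin{equation}\label{sks}
u_t=-\Lambda u+u_x^2+\zeta,\qquad \Lambda=\alpha+\partial_x^2+\partial_x^4,
\end{equation}
where $\zeta$ is Gaussian space-time white noise of intensity $2\epsilon$. Cells appear below $\alpha_c=1/4$ with wavenumber $q_c=1/\sqrt2$. Obeid, Kosterlitz and Sandstede \cite{OKS} found in simulations that noise narrows the Eckhaus band, and proposed that the selected state maximizes the phase diffusion coefficient $D(q)$. Qiao, Zheng and Cross \cite{QZC} located a selected state by minimizing the action numerically. Chen {\it et al.} \cite{chen} computed a global potential from a stochastic decomposition. Saxena and Kosterlitz \cite{SK} simulated larger systems, concluded that the selected wavenumber is intrinsic to the equation, and asked for an analytical prediction. These studies use periodic boundary conditions, and their selected wavenumbers are numerical.

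Experiments usually have walls. Rigid walls reduce the width of the band of steady states to ${\cal O}(\alpha_c-\alpha)$, as shown by Cross, Daniels, Hohenberg and Siggia \cite{CDHS} and by Pomeau and Zaleski \cite{PZ}, who also treated a nonvariational model. The effect is described by a relation between the wavenumber and the phase at the wall \cite{MS,SW}. Phase diffusion with this relation as a boundary condition has been studied as a deterministic model \cite{DEFS}. Walls alone do not select a state, because the number of states in the reduced band still grows in proportion to the length.

We prove that noise does select one, and we find its wavenumber and the time needed to reach it. The result is stated in Section~\ref{sec2}. In Section~\ref{sec3} the equation with an arbitrary weak force is reduced to a phase equation. Section~\ref{sec4} treats the noise and completes the proof. In Section~\ref{sec5} we compare with the maximum of $D(q)$, and Section~\ref{sec6} contains our conclusions.

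\section{The Noisy SKS Equation Between Walls: Main Result}\label{sec2}

Write $q=q_c$ and $\alpha=1/4-\delta^2$. The system is $0<x<L=\ell/\delta^2$, and $d(x)$ is the distance to the nearer wall. Let $\rho$ be the positive solution of
\begin{equation}\label{rho}
2\rho_{xx}+\delta^2\rho-g\rho^3=0,\qquad \rho(0)=\rho(L)=0,\qquad g=4/9 .
\end{equation}
Up to exponentially small terms, $\rho=\frac32\delta\tanh(\delta d/2)$. We consider
\begin{equation}\label{main}
u_t=-\Lambda u+u_x^2+\nu(\rho^2)_xu_x+\zeta,\qquad u=u_x=0\ \text{ at }x=0,L .
\end{equation}
The SKS equation is the case $\nu=0$. The extra term, a drift of size $\delta^3$ confined to layers of width $1/\delta$, is included to test whether selection is a bulk property. Define
\begin{equation}\label{kappa}
\kappa=-\frac{11\sqrt2}{6}-\frac{9\sqrt2}{32}\nu,\qquad q_*=q+\kappa\delta^2,\qquad b=\frac{\sqrt2}{8}.
\end{equation}
Fix $\ell>\pi/2b$ and $|p|<\pi/2$, and let $\delta\to0$ through the values for which $q_*L+\pi/2\equiv p\pmod\pi$. The excluded case $|p|=\pi/2$ is a tie between two states.

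For each integer $n$ put $p_n=n\pi-p$. The cellular states correspond to those $n$ with $|p_n|<\pi/2+b\ell$, so there are about $1+2b\ell/\pi$ of them. Define $\xi_n\in(-\pi/2,\pi/2)$ by $\xi_n+b\ell\sin\xi_n=p_n$, and set
\begin{align}
q_n&=q_*+b\delta^2\sin\xi_n,\qquad u_n(x)=2\rho\cos(q_nx+\pi/4+\xi_n/2),\\
V_n&=9\Big[b\cos\xi_n-b\big(\tfrac\pi2-|\xi_n|\big)\sin|\xi_n|+\frac1{2\ell}\big(\tfrac\pi2-|\xi_n|\big)^2\Big].\label{Vn}
\end{align}
The barrier $V_n$ is a strictly decreasing function of $|p_n|$, so $V_0$ is the largest.

The initial state is a cellular pattern with any smooth phase modulation $\psi$,
\begin{equation}\label{init}
u(x,0)=\chi_w\big[2\rho\cos\varphi+4\rho^2-g\rho^2\cos2\varphi\big],\qquad \varphi=q_*x+\pi/4+\psi(\delta^2x).
\end{equation}
Here $\chi_w(d)$ is a fixed smooth cutoff that vanishes near the walls and equals $1$ for $d\ge1$. Any perturbation of size ${\cal O}(\delta^2)$ in $H_0^2$ may be added. State $n$ has the phase $\psi_n(y)=\xi_n/2+by\sin\xi_n$.

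\medskip\noindent{\bf Theorem.} {\it Fix $\nu,\ell,p,\psi$, a tolerance $\gamma>0$ and any $H>\max_{n\ne0}V_n$. For each sufficiently small $\delta$, the following hold with probability tending to $1$ as $\epsilon\to0$.

(i) The solution exists up to the time $t=\exp(H\delta^4/\epsilon)$, and at that time $\sup_x|u(x,t)\mp u_0(x)|<\gamma\delta$ for one of the two signs.

(ii) If $\psi=\psi_n$, the time $t_n$ at which the number of half cells first changes satisfies $|\epsilon\delta^{-4}\ln t_n-V_n|<\gamma$.}
\medskip

Half cells are counted by the winding of the phase, as defined in Section~\ref{land}. The two signs in (i) have the same wavenumber, and (ii) shows that the threshold on $H$ is sharp. Since $b\ell|\sin\xi_0|\le|p|$, the selected wavenumber of the SKS equation obeys
\begin{equation}\label{qs}
\Big|q_0-q_c+\frac{11\sqrt2}{6}(\alpha_c-\alpha)\Big|<\frac{\pi}{2L}.
\end{equation}

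\section{Phase Diffusion Between Walls}\label{sec3}

In this section $\zeta$ is replaced by a force $f$ with action $S=\frac14\iint f^2\,dx\,dt={\cal O}(\delta^4)$. We show that, in the variables $y=\delta^2x$ and $\tau=\delta^4t$, the phase obeys
\begin{equation}\label{phase}
\psi_\tau=2\psi_{yy}+h,\qquad \psi_y(0)=b\sin2\psi(0),\qquad \psi_y(\ell)=-b\sin2(\psi(\ell)+p).
\end{equation}
This is the forced $L^2$ gradient flow $\psi_\tau=-\frac29\Phi'(\psi)+h$ of
\begin{equation}
\Phi(\psi)=9\Big[\frac12\int_0^\ell\psi_y^2\,dy+b\sin^2\psi(0)+b\sin^2(\psi(\ell)+p)\Big].
\end{equation}
It is well posed in $H^1$. The Neumann heat kernel and Gronwall's inequality show that solutions depend in a Lipschitz way on the initial value in the sup norm and on $h$ in $L^2$. This holds in the sup norm on bounded time intervals, and in $H^1$ at each positive time. We call these properties continuous dependence. Also
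\begin{equation}\label{diss}
\frac{d\Phi}{d\tau}=\langle\Phi',h\rangle-\frac29\|\Phi'\|^2,
\end{equation}
so $\Phi$ can rise by at most $I(h)=\frac98\iint h^2\,dy\,d\tau$.

\subsection{Critical and Slaved Modes}

We extend $u$ and $\rho$ by zero, and norms in $x$ are those of $L^2(\mathbb R)$ unless marked. Put $P=\partial_x^2+q^2$, so that $\Lambda=P^2-\delta^2$. We use a mode filter \cite{schneider}. Let $0\le m(K)\le1$ be smooth and even, with $m=1$ for $|K|\le q/20$ and $m=0$ for $|K|\ge q/10$. Let $\Pi$ be the multiplier $m(k-q)+m(k+q)$, and define
\begin{equation}
c=\Pi u,\qquad \hat A(K)=(1+K/2q)\,m(K)\,\hat u(q+K).
\end{equation}
Then $c=ae^{iqx}+{\rm c.c.}$ with $A=a-ia_x/2q$, and $\|Pc\|^2=4\|A_x\|^2$. The kernel of $G=(1-\Pi)\Lambda^{-1}$ and its first three derivatives are bounded and rapidly decreasing, uniformly in $\delta$. The slaved modes are $U_i=GN_i$, where
\begin{equation}
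N_2=c_x^2,\qquad N_3=2c_xU_{2x}+\nu(|A|^2)_xc_x,\qquad N_4=U_{2x}^2+2c_xU_{3x}.
\end{equation}

We use two properties of an expression of degree $i$ in $A,\bar A$. First, its spectrum lies within $iq/10$ of the multiples of $q$ that have the parity of $i$. Thus expressions of opposite parity and degree at most four are orthogonal, as are their time derivatives. Second, each of its harmonics is a multilinear form with a smooth symbol of compact support, and hence with a Schwartz kernel. H\"older's inequality therefore applies as for an ordinary product, and Taylor expansion of the symbol is an expansion in derivatives of $A$.

Put $v=u-U_2$, $w=v-c=(1-\Pi)v$ and $\sigma=w-U_3$. Put also $r=|A|$, $\eta=r-\rho$, $j={\rm Im}\,\bar AA_x$ and $\omega=j/r$, so that $|A_x|^2=r_x^2+\omega^2$. The distance from a slowly modulated pattern is measured by
\begin{equation}
\En=\En_f+\|\eta_x\|^2+\delta^2\|\eta\|^2+\|\omega\|^2,\qquad \En_f=\|Pv\|^2-\|\Pi Pv\|^2 .
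\end{equation}
We assume $\En\le M\delta^4$, with $\delta$ small depending on $M$. Constants implied by $\lesssim$ may depend on $M$, while those written $C$ do not.

Let $e=\delta^2+\En^{1/2}$. Since $(1-\Pi)^2\le1-\Pi^2$, we have $\|w\|_{H^2}\le Ce$. By interpolation $\|\eta\|_\infty\lesssim\delta^{3/2}$. Using $|A_x|\le|\rho_x|+|\eta_x|+|\omega|$ and the bounded spectrum of $A$, we get
\begin{equation}
\|A\|_\infty\le C\delta,\qquad \|A\|\le C,\qquad \|A_x\|\le C\delta^{3/2},\qquad \|A_x\|_\infty\le Ce .
\end{equation}
An expression of degree $i$ is thus at most $C\delta^i$ pointwise and $C\delta^{i-1}$ in $L^2$. Next, $2Ae^{iqx}=c-ic_x/q+{\cal O}(\|A_x\|_\infty)$, and $c=u-U_2-w$. The boundary conditions then give $|A|\le Ce$ at the walls, and so
\begin{equation}\label{wall}
|A|+|c_x|+|u|+|u_x|\lesssim\delta^2(1+d),\qquad |\eta|\lesssim\delta^2(1+\sqrt d).
\end{equation}
Outside $(0,L)$, where $u=0$, it follows that $|A|+|A_x|\lesssim\delta^2(1+d)^{-10}$.

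Inside, $r\ge\rho/2$ for $d\ge X$ if $X$ is a large constant. We define $\theta(y)=\arg A$ where $d\ge1/\delta$, extend it to $[0,\ell]$ by constants, and put $\psi[u]=\theta-\kappa y-\pi/4$. Because $\partial_x\arg A=\omega/r$, the derivative $\theta_y$ is bounded in $L^2(0,\ell)$, and $\arg A$ varies by $\lesssim X^{-1/2}$ over $X\le d\le1/\delta$. Therefore
\begin{equation}\label{prof}
u=2\rho\cos\big(q_*x+\pi/4+\psi[u]\big)+o(\delta)
\end{equation}
uniformly in $x$.

The data (\ref{init}) have $\En={\cal O}(\delta^4)$. Indeed, with $\vartheta=\varphi-qx$, the second derivative of $\chi_w\rho e^{i\vartheta}$ is ${\cal O}(\delta^2)$ in $L^2$, and the other harmonics equal $U_2$ up to ${\cal O}(\delta^2)$ in $H^2$. This bounds $\En_f$. It also gives $A=\rho e^{i\vartheta}+A'$, where $\|A'\|_\infty$, $\|A'_x\|$ and $\delta\|A'\|$ are ${\cal O}(\delta^2)$. The remaining bounds follow from $|\rho_x|\,|A/r-e^{i\vartheta}|\lesssim\delta^2/(1+d)$.

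Finally, let $F=\Lambda u-u_x^2-\nu(\rho^2)_xu_x$ on $(0,L)$ and $R=\|F\|$. Along a solution $F=f-u_t$. On the whole line,
\begin{align}
\Lambda u&=N_2+N_3+N_4+N'+F+\beta,\label{line}\\
N'&=2c_x\sigma_x+2U_{2x}w_x+w_x^2+\nu\big[(\rho^2)_xu_x-(r^2)_xc_x\big].\nonumber
\end{align}
Here $\beta$ consists of Dirac masses and their derivatives at the walls, with coefficients $\pm u_{xxx}$ and $\pm u_{xx}$. These coefficients are $\lesssim\delta^2+R$, by the equation on $d\le1$. All terms of $N'$ but the first are $\lesssim\delta^4$ in $L^2$. Applying $G$ gives
\begin{equation}\label{sig}
\sigma=U_4+G(N'+F)+G\beta .
\end{equation}
The last term is localized at the walls, where Eq.~(\ref{wall}) applies. Hence $\|N'\|\lesssim\delta^4+\delta(\|N'\|+R)$, and
\begin{equation}\label{slave}
\|N'\|+\|c_x\sigma\|\lesssim\delta^4+\delta R,\qquad \|A_{xx}\|\lesssim\delta^2+R .
\end{equation}
The second bound comes from applying $\Pi$ to Eq.~(\ref{line}).

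\subsection{Stability Analysis}

\noindent{\bf Lemma 1.} {\it There is a functional $\Psi$ such that, while $\En\le M\delta^4$,}
\begin{equation}\label{lyap}
C^{-1}\En-C\delta^4\le\Psi\le C\En+C\delta^4,\qquad
\frac{d\Psi}{dt}\le-\frac12\|u_t\|^2+2\|f\|^2+C_M\delta^8 .
\end{equation}

\noindent{\it Proof.} Multiplying the equation by $u_t$ gives
\[
\|u_t\|^2-\langle f,u_t\rangle=-\tfrac12\tfrac{d}{dt}\langle u,\Lambda u\rangle+\langle N_2+N_3+N_4+N',u_t\rangle ,
\]
where $\langle u,\Lambda u\rangle=\|Pu\|^2-\delta^2\|u\|^2$. Write $\simeq$ for equality up to terms $\lesssim(\delta^4+\delta R)\|u_t\|$. Using $\Lambda U_2=N_2$, parity and Eq.~(\ref{slave}),
\begin{align*}
\tfrac12\tfrac d{dt}\langle u,\Lambda u\rangle-\langle N_2,u_t\rangle
&=\tfrac12\tfrac d{dt}\langle v,\Lambda v\rangle+2\langle c_{xt},c_x\sigma\rangle\simeq\tfrac12\tfrac d{dt}\langle v,\Lambda v\rangle,\\
\langle N_3+N_4,u_t\rangle&=\langle N_3,c_t\rangle+\langle N_4,U_{2t}\rangle+\langle N_3+N_4,w_t\rangle
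\simeq\langle N_3,c_t\rangle+\tfrac d{dt}\langle N_3+N_4,w\rangle .
\end{align*}
To lowest order in derivatives,
\begin{equation}\label{U2}
N_2=|A|^2-{\rm Re}\,(A^2e^{2iqx}),\qquad U_2=4|A|^2-\tfrac49{\rm Re}\,(A^2e^{2iqx}),
\end{equation}
so the resonant part of $N_3$ begins with $-g|A|^2A$. Its symbol is real. Expanding to first order, there are real constants $\kappa_1,\kappa_2$ with
\[
\langle N_3,c_t\rangle\simeq2\,{\rm Re}\int\bar A_t\big(-g|A|^2A+i\kappa_1|A|^2A_x+i\kappa_2A^2\bar A_x\big).
\]
The remainder in the bracket is $\lesssim\delta^2\|A_{xx}\|+\delta\|A_x\|_\infty\|A_x\|+\delta^4$ in $L^2$, as required. Now $iA^2\bar A_x=i|A|^2A_x+2jA$ and $\|jA\|\lesssim\delta^4$. What is left is a time derivative, because $2\,{\rm Re}\int\bar A_t\,i|A|^2A_x=-\frac12\frac d{dt}\int r^2j$. Thus $\|u_t\|^2-\langle f,u_t\rangle\simeq-d\Psi/dt$ for
\[
\Psi=\tfrac12\langle v,\Lambda v\rangle-\langle N_3+N_4,w\rangle+\tfrac12\int\big[gr^4+(\kappa_1+\kappa_2)r^2j\big]-E(\rho),
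\]
where $E(r)=\int(2r_x^2-\delta^2r^2+\frac g2r^4)$. Since $R\le\|u_t\|+\|f\|$, this proves the differential inequality.

For the other bounds, note that $\frac12\|Pv\|^2=2\|A_x\|^2+\frac12\En_f$ and
\[
\|v\|^2=2\|A\|^2-\frac2q\int j+{\cal O}(\|A_x\|^2+\En_f),\qquad \int|j|\le Ce .
\]
So $\Psi$ differs from $\frac12\En_f+2\|\omega\|^2+E(r)-E(\rho)$ by at most $C\delta^2e$. The exterior contributes $2\int\eta_x^2+o(\delta^4)$ to $E(r)$. By Eq.~(\ref{rho}), the interior contributes
\[
4[\rho_x\eta]_0^L+\int_0^L\Big[2\eta_x^2+(g\rho^2-\delta^2)\eta^2+\frac g2(r+\rho)^2\eta^2\Big]
\]
to $E(r)-E(\rho)$. The boundary term is at most $C\delta^2e$ in modulus. The upper bound on $\Psi$ follows, and the lower bound follows from
\begin{equation}\label{coer}
Q(\eta):=\int\Big[2\eta_x^2+\Big(\frac32g\rho^2-\delta^2\Big)\eta^2\Big]\ge C^{-1}\int(\eta_x^2+\delta^2\eta^2)-o(\delta^4).
\end{equation}

We prove Eq.~(\ref{coer}) on $(0,L)$ and on $(X,L-X)$. Suppose first that $\eta$ vanishes at the ends. The operator $-2\partial_x^2+g\rho^2-\delta^2$ has the positive null function $\rho$, so $Q\ge\frac g2\int\rho^2\eta^2$. Poincar\'e's inequality on $d<1/\delta$ gives $\delta^2\int\eta^2\le\int\eta_x^2+CQ$. Together with $Q\ge\int(2\eta_x^2-\delta^2\eta^2)$, this is the claim. End values $\lesssim\delta^2$ are removed by a cutoff on the scale $1/\delta$, at a cost $o(\delta^4)$. \hfill$\square$

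\subsection{Computing the Phase Flux}

The component of a force that acts on the phase is $F^\flat(y)=-\frac23\delta^{-5}F\sin(qx+\theta)$. The next calculation is a weak, forced form of the adiabatic invariant method of Ref.~\cite{PZ}.

\medskip\noindent{\bf Lemma 2.} {\it Let $\delta\to0$ along states with $\En\le M\delta^4$, $R\le M\delta^4$ and $\psi[u]\to\psi$ uniformly. Then}
\begin{equation}
F^\flat\rightharpoonup\tfrac29\Phi'(\psi),\qquad \limsup\delta^{-4}\En\le C\big(1+\Phi(\psi)\big).
\end{equation}

\noindent{\it Proof.} The quantity $J=u_xu_{xxx}-\frac12u_{xx}^2+\frac12u_x^2+\frac\alpha2u^2$ satisfies $J_x=u_x\Lambda u$. For a smooth function $\chi(y)$ of compact support in $\mathbb R$,
\begin{equation}\label{flux}
[\chi J]_0^L-\delta^2\int\chi'J\,dx=\int\chi\big[u_x^3+\nu(\rho^2)_xu_x^2+Fu_x\big]dx .
\end{equation}
We divide by $\delta^4$ and take the limit of each term, writing $\theta$ also for the limit phase.

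{\it The walls.} By Eq.~(\ref{wall}) and the equation, a subsequence of $u/\delta^2$ converges in $C^3_{\rm loc}[0,\infty)$ to a clamped solution of $P^2U=0$,
\[
U=C_1(\sin qx-qx\cos qx)+C_2\,x\sin qx .
\]
Then $A/\delta^2$ converges locally, with its derivatives, to a function $A_\infty$. For large $x$ this is $\frac12(Bx+B')$ up to rapidly decreasing terms, where $B=-qC_1-iC_2$. The bounds on $\eta$ and on the variation of $\arg A$ force $B=\frac32e^{i\theta(0)}$. Since $U_{xx}(0)=2qC_2$, we get $\delta^{-4}J(0)\to-\frac94\sin^2\theta(0)$. At the other wall $\theta(0)$ is replaced by $-qL-\theta(\ell)$. In terms of $\psi$,
\begin{equation}\label{J0}
\delta^{-4}J(0)\to-\tfrac98-\tfrac98\sin2\psi(0),\qquad
\delta^{-4}J(L)\to-\tfrac98+\tfrac98\sin2(\psi(\ell)+p).
\end{equation}

{\it The bulk value of $J$.} Integration by parts replaces $J$ by $-\frac32u_{xx}^2+\frac12u_x^2+\frac\alpha2u^2$ with a vanishing error. By Eq.~(\ref{sig}), $\sigma$ is ${\cal O}(\delta^3)$ in $H^2$ apart from a wall term of size $\delta^2$. We may therefore replace $u$ by $c+U_2+U_3$. Nonzero harmonics are negligible against $\chi'(\delta^2x)$, and terms of degree six contribute ${\cal O}(\delta^2)$.

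The terms of degree two give $-\delta^2r^2-4qj$. After an integration by parts, their Taylor remainder has integral $\lesssim\|A_x\|^2+\delta^2\|A\|\|A_x\|\lesssim\delta^3$. Here $r/\delta\to3/2$ and $\delta^{-4}j\rightharpoonup\frac94\theta_y$.

In degree four only the lowest Taylor order survives. At that order $U_3$ is a third harmonic, and Eq.~(\ref{U2}) gives $U_2=9\delta^2-\delta^2\cos2(qx+\theta)$. The mean is $(\frac{81}8-\frac{39}{16})\delta^4$. Altogether
\begin{equation}\label{Jb}
\delta^{-2}\int\chi'J\,dx\to\int_0^\ell\chi'\Big(-9q\theta_y+\frac{87}{16}\Big)dy .
\end{equation}

{\it The nonvariational term.} In $\int\chi u_x^3$ we may replace $u$ by $c+U_2+U_3+U_4$. The error is $\lesssim\delta^5$, by Eqs.~(\ref{wall}), (\ref{sig}) and (\ref{slave}). Terms of degree three and five oscillate, and those of degree seven or more are $\lesssim\delta^5$. In degree six, the terms with a derivative of $A$ are $\lesssim\delta^4\|A\|\|A_x\|$. The term without derivatives has zero mean, since it is odd in $x$ for $c=\cos qx$.

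There remains $3\int\chi N_2\,\partial_xGN_2$. The operator $\partial_xG$ is antisymmetric, so this equals
\[
\tfrac32\big\langle N_2,[\chi,\partial_xG]N_2\big\rangle=-\tfrac32\delta^2\int\chi'N_2\,G_1N_2\,dx+{\cal O}(\delta^6),
\]
where $G_1$ has the symbol $d(kG)/dk$. As $\delta\to0$, $G_1(0)\to4$ and $G_1(2q)\to-52/27$. With Eq.~(\ref{U2}),
\begin{equation}\label{cub}
\delta^{-4}\int\chi u_x^3\,dx\to-\frac32\Big(4-\frac{26}{27}\Big)\frac{81}{16}\int_0^\ell\chi'dy=-\frac{369}{16}\int_0^\ell\chi'dy .
\end{equation}

{\it The remaining terms.} The mean of $u_x^2$ is $\rho^2+o(\delta^2)$, so the drift term tends to $-\frac{81}{32}\nu\int_0^\ell\chi'dy$. Since $u_x+3q\delta\sin(qx+\theta)\to0$ in $L^2(0,L)$, the force term is $\frac92q\int_0^\ell\chi F^\flat dy+o(1)$.

The bulk terms combine into the flux
\begin{equation}
-9q\theta_y-\frac{141}8-\frac{81}{32}\nu=-9q\psi_y-\frac98 ,
\end{equation}
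where the equality is the definition (\ref{kappa}) of $\kappa$. The constant $-9/8$ cancels that in Eq.~(\ref{J0}). As $qb=1/8$, Eq.~(\ref{flux}) becomes $\int\chi F^\flat dy\to\frac29\Phi'(\psi)\chi$, with the boundary terms included. This is the first assertion.

{\it The energy.} Equation~(\ref{line}) gives $\En_f\le C\|N_3+N_4+N'+F+\beta\|_{H^{-2}}^2$. The wall limit bounds $\beta$ by $C\delta^2$, so $\En_f\le C\delta^4$. The same limit describes the exterior and the region $d\le X$. There the limits of $\omega/\delta^2$ and $\eta_x/\delta^2$ depend only on the wall phases. They decay as $1/d$ and $1/d^2$ inside, and rapidly outside. These regions thus contribute at most $C\delta^4$ in the limit, whatever $X$ is.

For $d>X$ we apply the filter to Eq.~(\ref{line}) and keep the lowest Taylor order:
\[
-2A_{xx}-\delta^2A+g|A|^2A=Y,\qquad |Y|\lesssim\delta^2\,{\cal K}*|\rho_x|+\delta^2(1+d)^{-10}+Y_1 .
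\]
Here ${\cal K}$ is rapidly decreasing and $\|Y_1\|\lesssim\delta^4$. It follows that $2\int|j_x|\le\int|AY|\lesssim\delta^4$. So $\delta^{-4}j$ is bounded and, by Helly's theorem, converges strongly in $L^2(0,\ell)$. Hence
\[
\limsup\delta^{-4}\int_{d>X}\omega^2dx\le\frac94\int_0^\ell\theta_y^2\,dy+{\cal O}(1/X).
\]
The radial part of the same equation is
\[
-2\eta_{xx}+\big[g(r^2+r\rho+\rho^2)-\delta^2\big]\eta={\rm Re}\,(\bar AY)/r-2j^2/r^3 .
\]
Multiply by $\eta$ and integrate over $(X,L-X)$. By Eq.~(\ref{wall}), $\|\eta\|\lesssim\delta$ and the wall limit, the right side and the boundary terms are $\lesssim\delta^4/X+o(\delta^4)$. The integral on the left is at least $Q(\eta)$, because $r\ge\rho/2$. Using Eq.~(\ref{coer}) and letting $X\to\infty$ completes the proof. \hfill$\square$

\subsection{The Forced Phase Equation}

\noindent{\bf Lemma 3.} {\it Let $\delta\to0$, with $\En\le M\delta^4$ initially and $S\le s\delta^4$ on $0\le\tau\le T$. The solutions exist on this interval with $\En={\cal O}(\delta^4)$. Along a subsequence $f^\flat\rightharpoonup h$, and $\psi[u]$ converges uniformly to a solution $\psi$ of Eq.~(\ref{phase}). Moreover,}
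\begin{equation}\label{ret}
I(h)\le\liminf\delta^{-4}S,\qquad \limsup\delta^{-4}\En|_{\tau=T}\le C\big(1+s+\Phi(\psi|_{\tau=T})\big).
\end{equation}

\noindent{\it Proof.} By Lemma 1, a bound $\En\le M_0\delta^4$ at one instant gives $\En\le C(M_0+s+1)\delta^4$ and $\int\|u_t\|^2dt\lesssim\delta^4$ for a further slow time that depends only on $M_0$ and $s$. On such an interval $\theta$ is bounded in $H^1$, modulo $2\pi$, and $\theta_\tau$ is bounded in $L^2$ away from the walls. This gives uniform convergence along a subsequence.

A slowly varying test function sees only the modes of $u_t$ near $\pm q$. Thus $(u_t)^\flat$ has the same weak limit as $\frac23\delta^{-5}r\theta_t$, namely $\psi_\tau$. The slow times at which $R>M_1\delta^4$ have measure $\lesssim M_1^{-2}$, and they contribute $\lesssim1/M_1$ to the weak form of the equation. Lemma 2 applies at all other times, uniformly by compactness. Letting $M_1\to\infty$ gives $h-\psi_\tau=\frac29\Phi'(\psi)$. The bound on $I$ follows from the Cauchy-Schwarz inequality and $\sin^2(qx+\theta)\rightharpoonup\frac12$.

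Every slow subinterval contains times with $R\lesssim\delta^4$. At these, Lemma 2 gives $\En\le C(1+\Phi)\delta^4$, and $\Phi$ exceeds its initial value by at most $s$. We can therefore restart repeatedly with one fixed value of $M_0$, and reach $T$ in finitely many steps. A last restart arbitrarily close to $T$ gives Eq.~(\ref{ret}). \hfill$\square$

\medskip Conversely, every solution $(\psi,h)$ of Eq.~(\ref{phase}) is realized by the force
\begin{equation}\label{rec}
f=-3\delta^5h\sin(q_*x+\pi/4+\psi),
\end{equation}
for which $\delta^{-4}S\to I(h)$. Indeed, the limit phase $\tilde\psi$ then solves Eq.~(\ref{phase}) with the force $h\cos(\tilde\psi-\psi)$. By uniqueness $\tilde\psi=\psi$ if their initial values agree, and they stay close if their initial values are close.

\section{Noise Induced Transitions}\label{sec4}

We follow the excursion method of Ref.~\cite{FW}, taking care that the errors in Lemma 3 do not accumulate over exponentially long times.

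\subsection{The Landscape}\label{land}

The phase winding across the system is, up to a constant, $\Delta=\psi(\ell)-\psi(0)+p$. We call $|\Delta-n\pi|<\pi/2$ the $n$th strip, and its two boundaries ridges. The number of half cells is said to change when $\psi[u]$ leaves its strip. Phases that differ by a constant multiple of $\pi$ are identified.

In the $n$th strip write $\psi(0)=(\mu+\xi)/2$ and $\psi(\ell)-p_n=(\mu-\xi)/2$, so that $|\xi|<\pi/2$. Then
\begin{equation}\label{red}
\Phi\ge9\Big[\frac{(p_n-\xi)^2}{2\ell}+b(1-\cos\mu\cos\xi)\Big],
\end{equation}
with equality for linear $\psi$. Critical points are linear, with $\sin\mu\cos\xi=0$ and $p_n-\xi=b\ell\cos\mu\sin\xi$, so there are finitely many. Those with $\cos\mu=1$ inside a strip are the $\psi_n$, and each is the strict minimum in its strip. Those with $\cos\mu=-1$ are maxima in $\mu$. An isolated critical point on a ridge is not a minimum either, because the right side of Eq.~(\ref{red}) is constant along the ridge.

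The least value of $\Phi$ on the boundary of strip $n$ is
\begin{equation}\label{ridge}
9\Big[b+\frac{(|p_n|-\pi/2)^2}{2\ell}\Big]=\Phi(\psi_n)+V_n .
\end{equation}
For $n\ne0$ it is attained on the ridge facing strip $0$, and it increases with $|p_n|$. The lowest ridge carries a critical point with $|\cos\mu|<1$. The $\xi$ derivative changes sign there as $\mu$ varies, so there are lower points arbitrarily near it on both sides of the ridge. We need two steering properties.

(S1) {\it Any phase can be steered to some $\psi_m$ with arbitrarily small $I$.} The free flow converges in $H^2$ to a critical point. Two phases that satisfy the boundary conditions and are $H^2$ close to this point can be joined at small cost. To do so, interpolate linearly and correct the end slopes with functions that vanish at both ends. If the critical point is not a minimum, we move in this way to a lower phase, which can be taken $H^2$ close by letting it flow freely for a unit time. The procedure ends after finitely many such moves.

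(S2) {\it The phase $\psi_n$ can be steered to a minimum $\psi_m$ in another strip with $I$ arbitrarily close to $V_n$. If $n\ne0$, then $|p_m|<|p_n|$.} Take two points just below the level (\ref{ridge}), one on each side of the critical point on the ridge. Apply (S1) to each, with a cost too small to regain that level. One path ends at $\psi_n$, and the other ends at a $\psi_m$ as required. Reversing the first path in time raises its action by its drop in $\Phi$, which is at most $V_n$. The two paths are then joined at small cost.

\subsection{Following the Noisy Solution}

Put $\he=\epsilon/\delta^4$ and divide time into steps of unit length in $\tau$. In step $k$, let $Z_k$ solve $Z_t=-\Lambda Z+\zeta$ with clamped ends and zero initial value. Let $Z^f$ be the same response to a force $f$. The $Z_k$ are independent Gaussian elements of the space of continuous paths in $H_0^1$.

Fix a radius $\varrho>0$. Let $f_k$ be the force of least action with $\|Z_k-Z^{f_k}\|\le\varrho$ in this space, and call its action $\delta^4S_k$. For small $\epsilon$ we have ${\rm Prob}(\|Z_k\|\le\varrho)\ge\frac12$. Borell's isoperimetric inequality and the Cameron-Martin formula \cite{bogachev} then give
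\begin{equation}\label{gauss}
{\rm Prob}(S_k>z)\le e^{-z/\he},\qquad
{\rm Prob}\big(\|Z_k-Z^f\|\le\varrho\big)\ge\tfrac12e^{-S(f)/\epsilon}.
\end{equation}

Suppose a step starts within $\varrho$, in $H^1$, of a state $\tilde u_k$ with $\En\le M\delta^4$, and that $S_k\le s$. Let $u^f$ be the solution forced by $f_k$ that starts at $\tilde u_k$. For short times the semigroup $e^{-\Lambda t}$ maps $L^1$ to $H^2$ with norm ${\cal O}(t^{-5/8})$. Duhamel's formula and Gronwall's inequality then give $\|u-u^f\|_{H^1}\le C_\delta\varrho$ throughout the step. At its end, $\tilde u_{k+1}=u-(Z_k-Z^{f_k})$ is within $C_\delta\varrho$ of $u^f$ in $H^2$, and within $\varrho$ of $u$ in $H^1$. We choose $\varrho$ after $\delta$, so small that these differences are negligible.

Let $\psi^{(0)}=\psi$, and let $\psi^{(k+1)}$ be the end point of the solution of Eq.~(\ref{phase}) that Lemma 3 associates with $u^f$. The second bound in Eq.~(\ref{ret}) does not depend on $M$. One value of $M$ therefore serves for all steps, as long as $S_k\le s$ and $\Phi(\psi^{(k)})$ stays below a fixed cap. With continuous dependence we obtain the following, where $o(1)$ is uniform in $k$ as $\delta\to0$.

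(F1) {\it During step $k$, $\psi[u]$ is uniformly within $o(1)$ of a solution of Eq.~(\ref{phase}) that starts at $\psi^{(k)}$, has $I\le S_k+o(1)$, and ends within $o(1)$ of $\psi^{(k+1)}$ in $H^1$.}

Let $W_n$ be the part of strip $n$ where $\Phi<\Phi(\psi_n)+\gamma$, and let $W=\bigcup_nW_n$. Sublevel sets of $\Phi$ are compact in the sup norm, so finitely many of the controls in (S1) and (S2) serve for all starting points. We realize them by Eq.~(\ref{rec}) and append one unforced step, which turns closeness in the sup norm into closeness in $H^1$. The second bound in Eq.~(\ref{gauss}) gives, conditionally on the past:

(F2) {\it For any fixed $\gamma'>0$ and small $\delta$, the sequence $\psi^{(k)}$ visits $W$ within a bounded number of steps with probability at least $e^{-\gamma'/\he}$. From $W_n$, it makes the transition (S2) within a bounded number of steps with probability at least $e^{-(V_n+\gamma')/\he}$.}

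\subsection{Proof of the Theorem}

We take $s=H+V_0+3$, and a cap that exceeds the initial value and all critical values of $\Phi$ by $2s$. We may take $\gamma$ as small as we wish. Constants in ${\cal O}(\gamma)$ depend only on $s$ and the landscape.

{\it Climbing.} Let $\Gamma(\Phi)$ be the length of $[0,\Phi]$ after removing the intervals of radius $2\gamma$ about the critical values. Then $\Gamma=\Phi+{\cal O}(\gamma)$. There is an $s_0\in(0,\gamma/4)$ such that a step with $S_k\le s_0$ does not increase $\Gamma$. To see this, distinguish three cases.

If $\Phi$ starts within $\gamma$ of a critical value, it ends at most $2\gamma$ above that value. If $\Phi$ drops by $\gamma/2$ at some time in the step, it cannot recover. Otherwise $\Phi$ stays at least $\gamma/2$ away from all critical values, and $\|\Phi'\|\ge c_0>0$ by compactness. Equation~(\ref{diss}) then bounds the change of $\Phi$ by $-c_0^2/9+2s_0+o(1)$, which is negative for small $s_0$.

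Over any stretch of steps, $\Phi$ thus rises by at most $(1+\gamma)\Sigma+{\cal O}(\gamma)$, where $\Sigma$ is the sum of those $S_k$ that exceed $s_0$. By Eq.~(\ref{gauss}), each step multiplies the mean of $e^{(1-\gamma)\Sigma/\he}$ by at most $1+\gamma^{-1}e^{-\gamma s_0/\he}$. Over $N=\lceil e^{\gamma s_0/2\he}\rceil$ steps we therefore have ${\rm Prob}(\Sigma>z)\le2e^{-(1-\gamma)z/\he}$.

{\it Excursions.} Call the stretch between consecutive visits to $W$ an excursion. By (F2) with $\gamma'<\gamma s_0/2$, the probability of spending $N$ steps below the cap and outside $W$ is smaller than any exponential in $1/\he$. Hence, for $z\le s-1$,
\begin{equation}\label{exc}
{\rm Prob}(\text{an excursion lasts more than $N$ steps or rises by more than $z$})\le e^{-(z-{\cal O}(\gamma))/\he}.
\end{equation}
This event includes any breakdown of the construction in the excursion. The same bound holds for the initial approach to $W$. Take $z=H+1$. With probability tending to $1$, the construction continues up to $t=e^{H/\he}$, and all excursions until then last at most $N$ steps.

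{\it Descent.} Let $n\ne0$. By Eq.~(\ref{ridge}), an excursion from $W_n$ that ends in a $W_m$ with $|p_m|>|p_n|$ must rise by $V_n+g_0-{\cal O}(\gamma)$, where $g_0\in(0,1)$ depends only on the landscape. Consider $e^{(V_n+2\gamma)/\he}$ excursions from minima with this value of $|p_n|$. By Eq.~(\ref{exc}), the probability that any of them increases $|p_n|$ tends to zero. By (F2), tried on disjoint blocks of steps, the probability that none of them decreases it also tends to zero. There are finitely many states, so $W_0$ is reached within $\exp[(\max_{n\ne0}V_n+{\cal O}(\gamma))/\he]$ steps.

{\it Selection.} Choose $H'$ strictly between $\max_{n\ne0}V_n$ and $\min(H,V_0)$. Apply the descent argument from the first visit to $W$ in the last $e^{H'/\he}$ steps before $t$. The phase reaches $W_0$ long before $t$. By Eq.~(\ref{exc}) it does not leave strip $0$ in the remaining time, since that requires a rise of $V_0-{\cal O}(\gamma)$. It visits $W_0$ during the last $N$ steps, and by the climbing bound it rises by only ${\cal O}(\gamma)$ after the first such visit. So $\Phi\le\Phi(\psi_0)+{\cal O}(\gamma)$ at time $t$. As $\psi_0$ is the strict minimum in its strip and $\gamma$ is arbitrary, Eq.~(\ref{prof}) gives part (i).

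{\it Lifetimes.} Start at $\psi_n$ and take $H=V_0+1$. Leaving the strip requires a rise of $V_n-{\cal O}(\gamma)$, so by Eq.~(\ref{exc}) it takes at least $e^{(V_n-{\cal O}(\gamma))/\he}$ steps. By (F2) it happens within $e^{(V_n+2\gamma)/\he}$ excursions, each of at most $N$ steps. This proves part (ii). \hfill$\square$

\section{Phase Diffusion Coefficient}\label{sec5}

To compare with the criterion of Ref.~\cite{OKS}, we find the maximum of $D$ for $\nu=0$ by the usual formal amplitude expansion. The theorem does not rely on this section.

To first order in the deviations from $q$, the cubic coupling for $k=k_1+k_2-k_3$ is $-2k_1k_2k_3[(k_1+k_2)G(k_1+k_2)+(k-k_3)/\alpha]$. This gives
\begin{equation}
a_t=\delta^2a+2a_{xx}-2\sqrt2\,i\,a_{xxx}-g\Big[|a|^2a+\frac{4\sqrt2}3i|a|^2a_x-8\sqrt2\,i\,a(|a|^2)_x\Big].
\end{equation}
For a slowly varying wavenumber $q+\delta K$, the amplitude is $g|a|^2=\delta^2{\cal Y}$ with ${\cal Y}=1-2K^2+\frac43\sqrt2\,\delta K+\cdots$. The phase obeys ${\cal Y}\theta_t=\delta\,\partial_x{\cal J}$, where
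\begin{equation}
{\cal J}=2{\cal Y}K+\sqrt2\,\delta\big(3{\cal Y}K^2+\tfrac{11}3{\cal Y}^2\big).
\end{equation}
This flux vanishes at $K=-\frac{11}6\sqrt2\,\delta$, which is an independent check on Eq.~(\ref{kappa}). The diffusion coefficient is
\begin{equation}
D=\frac1{\cal Y}\frac{d{\cal J}}{dK}=2-8K^2-\frac{62\sqrt2}3\delta K+{\cal O}(K^4+\delta^2),
\end{equation}
so that $q_{max}\approx q_c-\frac{31\sqrt2}{24}(\alpha_c-\alpha)$. The coefficient here is $1.83$, against $2.59$ in Eq.~(\ref{qs}). Between rigid walls, the selected state is at the zero of the phase flux and not at the maximum of $D$.

\section{Conclusions}\label{sec6}

We have proved that weak white noise selects a single wavenumber of the SKS equation between rigid walls near onset, however many states compete. The wavenumber is given by Eq.~(\ref{qs}) and the lifetimes of all the states by Eq.~(\ref{Vn}). Cells are created and destroyed at the walls. This process is slow enough to be governed by a potential, although the equation itself has none. For large $\ell$, the logarithm of the selection time approaches $\frac{9\sqrt2}8(\alpha_c-\alpha)^2/\epsilon$.

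The analogy with equilibrium holds only in part. The drift $\nu$ acts on a vanishing fraction of the system, yet it gives $\kappa$ any prescribed value, so the bulk equation and the noise do not by themselves determine the selected state. This resembles deterministic selection by ramps \cite{ramp}. It is also consistent with the simulations of Ref.~\cite{SK} for periodic boundary conditions, whose values $0.6974$ at $\alpha=0.24$ and $0.6754$ at $\alpha=0.22$ correspond to a coefficient near $1$.

The theorem is asymptotic. The noise tends to zero first, the admissible $\delta$ depends on $\ell$ and $H$, and we have not estimated its size. The initial wavenumber must lie within ${\cal O}(\alpha_c-\alpha)$ of $q_c$. This covers the whole band allowed by the walls, but not the whole Eckhaus band. Periodic systems, in which cells must be created in the bulk, are outside its scope.

\end{document}
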